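\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\ideal}{{\mathcal I}}
\newcommand{\ceros}{{\mathcal Z}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gta}{{\mathfrak a}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Mc}{\widetilde{M}}
\newcommand{\Xc}{\widetilde{X}}

\begin{document}
\title[Irreducible components of amenable sets]{A short construction of the irreducible components\\ of an amenable $C$-semianalytic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

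\begin{abstract}
We give a short proof of Fernando's theorem that an amenable $C$-semianalytic set $S$ has a unique locally finite family of irreducible components, which are again amenable and correspond to the saturated minimal primes of $\an(S)$. The components are obtained directly, as images of connected components of $\pi^{-1}(S)$ for one finite holomorphic map $\pi$. The proof needs no primary decomposition, no weak components and no direct image theorem for $C$-semianalytic sets.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A real analytic set need not split into irreducible pieces in any reasonable way. Cartan \cite{c} and Whitney--Bruhat \cite{wb} showed that the difficulty disappears for sets with global equations. For sets that also involve inequalities, a decomposition was obtained by Fernando--Gamboa \cite{fg} in the semialgebraic case and by Fernando \cite{fe} in the analytic case (see also \cite[Ch.~5]{abf2}). This article simplifies the proof of the last result.

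Let $M$ be a real analytic manifold. The zero set of a function of $\an(M)$ is called \emph{$C$-analytic}. A finite union of sets $\{f=0,g_1>0,\ldots,g_s>0\}$ with $f,g_k\in\an(M)$ is called \emph{global semianalytic}. A set is \emph{$C$-semianalytic} if its intersection with a suitable open neighborhood of each point of $M$ is global semianalytic. It is \emph{amenable} if it can be written as
\begin{equation}\label{pres}
S=\bigcup_{a=1}^r\{f_a=0\}\cap V_a,\qquad f_a\in\an(M),\quad V_a\ \text{open and $C$-semianalytic}.
\end{equation}
Clearly, finite unions and finite intersections of amenable sets are amenable.

For any $E\subset M$, let $\an(E)$ be the ring of functions $E\to\R$ that extend analytically to some open neighborhood of $E$ in $M$. We call $E$ \emph{irreducible} when $\an(E)$ is an integral domain, which forces $E\neq\varnothing$. We write $\ideal(E',E)$ for the ideal of $\an(E)$ of functions vanishing on $E'\subset E$, and $\ceros(\gta)\subset E$ for the zero set of an ideal $\gta$. The \emph{Zariski closure} of $E$ in an open set $U\supset E$ is the smallest $C$-analytic subset of $U$ containing $E$.

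\subsection{Main results}

\subsubsection{Irreducible components}

\begin{defn}[{\cite[Def.~1.3]{fe}}]\label{def}
A \emph{family of irreducible components} of an amenable set $S$ is a countable family $\{S_i\}_{i\in I}$ of amenable subsets of $S$, locally finite in $M$, such that:
\begin{itemize}
\item[(1)] the sets $S_i$ are irreducible;
\item[(2)] they are maximal among the irreducible amenable subsets of $S$;
\item[(3)] they are pairwise different;
\item[(4)] they cover $S$.
\end{itemize}
\end{defn}

\begin{thm}[Fernando]\label{main}
Let $S\subset M$ be an amenable $C$-semianalytic set.
\begin{itemize}
\item[(i)] $S$ has exactly one family of irreducible components $\{S_i\}_{i\in I}$. Every irreducible subset of $S$, amenable or not, lies in some $S_i$.
\item[(ii)] The union of any subfamily of $\{S_i\}_{i\in I}$ is amenable.
\item[(iii)] The ideals $\gtp_i:=\ideal(S_i,S)$ satisfy $\ceros(\gtp_i)=S_i$. They are exactly the minimal primes of $\an(S)$ that have a zero.
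\item[(iv)] There is an open neighborhood $U\subset M$ of $S$ such that the Zariski closures $X_i$ of the sets $S_i$ in $U$ are the irreducible components of the Zariski closure of $S$ in $U$, and $X_i\cap S=S_i$.
\end{itemize}
\end{thm}

This is \cite[Thm.~5.9]{fe} together with its complements \cite[Cor.~1.6, Thm.~5.2, Prop.~1.5]{fe}. The primes in (iii) are the \emph{saturated} minimal primes of \cite{fe}; see Remarks \ref{final}.

\subsubsection{Images under finite holomorphic maps}
The delicate point of Theorem \ref{main} is the behavior of the components at points of $M\setminus S$, where the elements of $\an(S)$ need not be defined. We handle it with the next statement. Here $\Mc$ is a complexification of $M$, and \emph{finite} means proper with finite fibers.

\begin{prop}\label{image}
Let $\pi:Y\to\Mc$ be a finite holomorphic map from a reduced complex space and let $S\subset M$ be amenable. If $T$ is open and closed in $\pi^{-1}(S)$, then $\pi(T)$ is amenable.
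\end{prop}

\subsubsection{Comparison with the earlier proof}
The proof in \cite{fe}, the only one known to us, starts from a primary decomposition theory for $\an(S)$ and Frisch's coherence results. These yield \emph{weak components}, which at first are amenable only in neighborhoods of $S$. Their Zariski closures are then controlled by an algorithm that tests amenability. Finally, a complexification is viewed as a real space, complexified again and normalized. This presents each weak component as the image of a set of real points, and a direct image theorem based on \cite[Thm.~1.1]{abf1} applies.

Two observations remove all these steps.
\begin{itemize}
\item Over suitable strata $D$, a finite map is both open and closed. So $\pi(T)\cap D$ is a union of connected components of $S\cap D$, a set already known to be amenable. No inequalities have to be pushed forward, and $Y$ needs no real structure.
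\item If we normalize at once all the iterated singular loci coming from \eqref{pres}, the components can be \emph{defined} as sets $\pi(T)$. The normalization of the Zariski closure of $S$ alone does not suffice for this \cite[\S5.3]{fe}.
\end{itemize}

Several ideas come from \cite{fe}, although none of its results is assumed. The link between irreducibility and connectedness in a normalization, and the separation argument of Lemma \ref{sep}, are taken from \cite[Thm.~1.2]{fe} and its proof; a semialgebraic antecedent is in \cite{fg}. Local finiteness is read off upstairs as in \cite[Thm.~5.10]{fe}. Induction on dimension through generic openness appears in the proof of \cite[Thm.~1.1]{fe}.

\subsection{Structure of the article}
Section \ref{s2} lists the classical facts we use and proves a separation lemma. Proposition \ref{image} is proved in Section \ref{s3}. Section \ref{s4} produces irreducible sets from normalizations, and Section \ref{s5} contains the proof of Theorem \ref{main}.

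\section{Preliminaries on real and complex analytic sets}\label{s2}

Manifolds are Hausdorff and second countable, and complex spaces are reduced.

\subsection{Complexification}
By \cite{wb}, $M$ is the fixed set of an antiholomorphic involution $\sigma$ of a complex manifold $\Mc$, and near each point of $M$ there is a chart in which $\sigma$ is complex conjugation. A set $Z$ is \emph{invariant} if $\sigma(Z)=Z$. We may replace $\Mc$ by any invariant open neighborhood of $M$. An analytic function on an open set $V\subset M$ extends to a holomorphic function $F$ on an invariant open neighborhood of $V$, with $F\circ\sigma=\overline{F}$.

\subsection{Classical results}
We use the following facts.
\begin{itemize}
\item[(A)] If $A$ is a complex analytic subset of an open set $\Omega\subset\Mc$, then $A\cap M$ is the zero set of a function of $\an(\Omega\cap M)$ \cite{c,g,wb}.
\item[(B)] A finite holomorphic map is closed and sends analytic sets to analytic sets of the same dimension. A holomorphic map with finite fibers from a complex space of pure dimension $d$ to a complex manifold of dimension $d$ is open \cite[Chs.~3 and 5]{gr}.
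\item[(C)] Every complex space $Z$ has a normalization $\pi:Y\to Z$. This is a finite surjection from a normal space and is biholomorphic over $\Reg(Z)$. A holomorphic function on a connected normal space that vanishes near one point is zero \cite[Chs.~8 and 9]{gr}.
\item[(D)] The connected components of a semianalytic set form a locally finite family in the ambient manifold (\L ojasiewicz; see \cite[2.7]{bm}).
\item[(E)] The connected components of a relatively compact global semianalytic subset of $M$ are global semianalytic (Ruiz \cite[Thm.~1.2]{rz}).
\end{itemize}
Some form of (E) is unavoidable: for open $S$, Theorem \ref{main} already says that the connected components of $S$ are $C$-semianalytic. The same input enters \cite{fe} through \cite[Prop.~3.5]{abf1}.

Only part (iv) of Theorem \ref{main} needs more, namely two facts from \cite[\S8]{wb}. A locally finite union of $C$-analytic sets is $C$-analytic. The irreducible components of a $C$-analytic set form its only irredundant locally finite decomposition into $C$-analytic sets that are not unions of two smaller ones.

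\subsection{Connected components of a preimage}

\begin{lem}\label{sep}
Let $\pi:Y\to\Mc$ be a finite holomorphic map, let $S\subset M$ be semianalytic and let $T$ run over the connected components of $P:=\pi^{-1}(S)$.
\begin{itemize}
\item[(i)] Each $T$ is open in $P$, and the family $\{\pi(T)\}_T$ is locally finite in $M$.
\item[(ii)] There are an open neighborhood $\Omega\subset\Mc$ of $S$ and a family $\{A_T\}_T$ of complex analytic subsets of $\Omega$, locally finite in $\Omega$, with $A_T\cap S=\pi(T)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The set $P$ is semianalytic in the local models of $Y$, so its components are locally finite in $Y$ by (D). Hence they are open in $P$. The preimage of a compact subset of $M$ is compact, so it meets only finitely many of them.

(ii) The space $Y$ is a countable union of compact sets, hence metrizable. The open sets
$$
\Theta_T:=\{y\in Y:\ \operatorname{dist}(y,T)<\operatorname{dist}(y,P\setminus T)\},\qquad\operatorname{dist}(y,\varnothing):=+\infty,
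$$
are pairwise disjoint, and $\Theta_T\cap P=T$ by (i). Since $\pi$ is closed,
$$
\Omega:=\Mc\setminus\pi\Big(Y\setminus\bigcup_T\Theta_T\Big)
$$
is an open neighborhood of $S$. The sets $\Theta_T\cap\pi^{-1}(\Omega)$ partition $\pi^{-1}(\Omega)$ into open and closed subsets. Let $A_T$ be their images. These are analytic in $\Omega$ by (B) and locally finite by properness, and $A_T\cap S=\pi(\Theta_T\cap P)=\pi(T)$.
\end{proof}

\section{Amenable sets and finite holomorphic maps}\label{s3}

\subsection{Open and closed subsets}
We first record a known consequence of (E); compare \cite[\S3.1]{fe}.

\begin{lem}\label{clopen}
An open and closed subset $R$ of an amenable set $S$ is amenable.
\end{lem}
\begin{proof}
Treating each term of \eqref{pres} separately, we may assume $S=\{f=0\}\cap V$. Then $V':=R\cup\{f^2>0\}$ is open and $R=\{f=0\}\cap V'$. It remains to see that $V'$ is $C$-semianalytic.

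Embed $M$ as a closed analytic submanifold of a Euclidean space \cite{g}. Let $B$ be the trace on $M$ of an open ball around a given point, so small that $S\cap B$ is global semianalytic. By (D) and (E), $S\cap B$ has finitely many connected components, all global semianalytic. As $R\cap B$ is a union of some of them, $V'\cap B$ is global semianalytic.
\end{proof}

\subsection{Images}

\begin{proof}[Proof of Proposition \ref{image}]
We show by induction on $d:=\dim(Z)$ that $\pi(T)\cap Z$ is amenable for every complex analytic subset $Z$ of $\Mc$. The case $Z=\varnothing$ is trivial, and the case $Z=\Mc$ is the statement.

By (B), $W:=\pi^{-1}(Z)$ has dimension $\leq d$. Let $W'$ be the union of its irreducible components of dimension $<d$, and put
$$
Z':=\Sing(Z)\cup\pi(W'),\qquad D:=Z\setminus Z'.
$$
The set $Z'$ is analytic of dimension $<d$, so $\pi(T)\cap Z'$ is amenable by induction.

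The space $\pi^{-1}(D)$ is open in $W$ and misses $W'$, so it is empty or of pure dimension $d$. As the fibers are finite, it maps into the $d$-dimensional part of the manifold $D$. By (B), the map $\pi^{-1}(D)\to D$ is open and closed. The same is true of $\pi^{-1}(S\cap D)\to S\cap D$, because
$$
\pi(G\cap\pi^{-1}(S))=\pi(G)\cap S\quad\text{for every }G\subset Y.
$$
Therefore $\pi(T)\cap D$ is open and closed in $S\cap D$. The set $S\cap D$ is amenable, since $Z\cap M$ and $Z'\cap M$ are $C$-analytic by (A). By Lemma \ref{clopen}, $\pi(T)\cap D$ is amenable, and hence so is $\pi(T)\cap Z$.
\end{proof}

\section{Irreducible subsets}\label{s4}

\subsection{Locally finite coverings}
The next lemma is all the algebra we need. It takes the place of \cite[Lem.~5.6]{fe}.

\begin{lem}\label{prime}
Let $\{A_k\}_k$ be a locally finite family of complex analytic subsets of an open set $\Omega\subset\Mc$, and suppose that it covers $E\subset M$.
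\begin{itemize}
\item[(i)] Each prime ideal $\gtp$ of $\an(E)$ that has a zero contains some $\ideal(A_k\cap E,E)$.
\item[(ii)] If $E$ is irreducible, it lies in some $A_k$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $x\in\ceros(\gtp)$ and let $A_1,\ldots,A_p$ be the members that contain $x$. The union of the others is analytic in $\Omega$, so by (A) its trace on $E$ is the zero set of some $g\in\an(E)$. Then
$$
g\cdot\ideal(A_1\cap E,E)\cdots\ideal(A_p\cap E,E)=(0)\subset\gtp,
$$
while $g\notin\gtp$ because $g(x)\neq0$.

(ii) By (i) with $\gtp=(0)$, some $\ideal(A_k\cap E,E)$ is zero. Thus the equation of $A_k\cap M$ given by (A) vanishes on $E$.
\end{proof}

\subsection{Irreducible sets from a normalization}
Let $S\subset M$ be semianalytic and let $Z$ be an invariant complex analytic subset of $\Mc$. We call $x\in S\cap\Reg(Z)$ a \emph{$Z$-interior point} of $S$ if $S$ contains a neighborhood of $x$ in $Z\cap M$.

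\begin{prop}\label{largest}
Let $x$ be a $Z$-interior point of $S$ and let $\pi:Y\to Z$ be the normalization. Let $T$ be the connected component of $\pi^{-1}(S)$ that contains the unique preimage $y$ of $x$. Then $\pi(T)$ is the largest irreducible subset of $S\cap Z$ containing $x$.
\end{prop}
\begin{proof}
Let $f,g\in\an(\pi(T))$ satisfy $fg=0$. Extend them to holomorphic functions $F,G$ on an open neighborhood $\Omega'\subset\Mc$ of $\pi(T)$. The map $\pi$ is biholomorphic near $y$, and $T$ is open in $\pi^{-1}(S)$ by Lemma \ref{sep}(i). So $\pi(T)$ contains a neighborhood of $x$ in $Z\cap M$, and $FG$ vanishes there.

In a chart where $\sigma$ is conjugation, some coordinate projection $Z\to\C^d$ is biholomorphic near $x$. It commutes with conjugation, so it identifies $Z\cap M$ with $\R^d$ near $x$. Hence $FG=0$ in the domain $\an_{Z,x}$, and we may assume that $F\circ\pi$ vanishes near $y$. By (C) it vanishes on the connected component of $\pi^{-1}(\Omega')$ through $y$, which contains $T$. Thus $f=0$, and $\pi(T)$ is irreducible.

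Now let $E$ be irreducible with $x\in E\subset S\cap Z$. The sets $A_{T'}$ of Lemma \ref{sep}(ii) cover $E$. By Lemma \ref{prime}(ii), $E\subset A_{T'}\cap S=\pi(T')$ for some component $T'$ of $\pi^{-1}(S)$. As $x\in\pi(T')$, we get $y\in T'$, so $T'=T$.
\end{proof}

\section{Irreducible components of an amenable set}\label{s5}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
\textbf{Step 1.} \emph{The candidates.}
Write $S$ as in \eqref{pres} and shrink $\Mc$ so that each $f_a$ has a holomorphic extension $F_a$ to $\Mc$ with $F_a\circ\sigma=\overline{F_a}$. Let $Z_1,\ldots,Z_m$ be the finitely many non-empty sets among
$$
\{F_a=0\},\quad\Sing(\{F_a=0\}),\quad\Sing(\Sing(\{F_a=0\})),\quad\ldots\qquad(1\leq a\leq r).
$$
They are invariant. \emph{Each $x\in S$ is a $Z_j$-interior point of $S$ for some $j$.} Indeed, if $x\in\{f_a=0\}\cap V_a$, then $x$ is a regular point of some $Z_j\subset\{F_a=0\}$, and $Z_j\cap V_a\subset S$.

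Let $Y_j\to Z_j$ be the normalizations and let $\pi:Y_1\sqcup\cdots\sqcup Y_m\to\Mc$ be the resulting finite map. Each connected component $T$ of $\pi^{-1}(S)$ lies in a single $Y_j$. Call $\pi(T)$ a \emph{candidate} if it contains a $Z_j$-interior point of $S$ for this $j$. The candidates cover $S$ by the previous paragraph. They are irreducible by Proposition \ref{largest}, locally finite in $M$ by Lemma \ref{sep}(i), and amenable by Lemma \ref{sep}(i) and Proposition \ref{image}.

\smallskip
\noindent\textbf{Step 2.} \emph{Every irreducible set $E\subset S$ lies in a candidate.}
By Lemma \ref{prime}(ii), the sets $Z_j$ that do not contain $E$ cannot cover $E$. Pick $x\in E$ outside all of them, and pick $j$ such that $x$ is a $Z_j$-interior point of $S$. Then $x\in Z_j$, so $E\subset Z_j$, and Proposition \ref{largest} applies.

\smallskip
\noindent\textbf{Step 3.} \emph{Existence.}
Let $\{S_i\}_{i\in I}$ be the candidates that are maximal for inclusion, listed without repetitions. This family is locally finite, hence countable. Only finitely many candidates pass through a given point, so every candidate lies in some $S_i$. Thus the $S_i$ cover $S$, and by Step 2 every irreducible subset of $S$ lies in one of them. If $E$ is irreducible and $S_i\subset E\subset S$, then $S_i\subset E\subset S_k$ for some $k$, so $k=i$ and $E=S_i$. All the conditions of Definition \ref{def} hold.

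\smallskip
\noindent\textbf{Step 4.} \emph{Uniqueness.}
Write $S_i=\pi(T_i)$, with $T_i$ a component of $\pi^{-1}(S)$. Take $\Omega$ and $A_i:=A_{T_i}$ from Lemma \ref{sep}(ii), so that $A_i\cap S=S_i$. No $S_i$ is covered by the others, since by Lemma \ref{prime}(ii) it would then lie in one of them.

Each member of a second family of irreducible components lies in some $S_i$, and equals it by condition (2). So the second family is a subfamily of $\{S_i\}_{i\in I}$. As it covers $S$, it is the whole family.
\end{proof}

\subsection{Unions, prime ideals and Zariski closures}
We keep the notation of the previous proof.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)--(iv)}]
(ii) For $J\subset I$, the set $\bigcup_{i\in J}T_i$ is open and closed in $\pi^{-1}(S)$ by Lemma \ref{sep}(i). Its image is amenable by Proposition \ref{image}.

(iii) The ideal $\gtp_i$ is prime, being the kernel of the restriction $\an(S)\to\an(S_i)$. It contains an equation of $A_i\cap S=S_i$ by (A), so $\ceros(\gtp_i)=S_i$. In particular, there are no inclusions among the $\gtp_i$. By Lemma \ref{prime}(i), every prime with a zero contains some $\gtp_k$. Hence every minimal prime with a zero is some $\gtp_k$. Conversely, a prime $\gtp\subset\gtp_i$ has a zero, so $\gtp_k\subset\gtp\subset\gtp_i$ for some $k$. Then $k=i$ and $\gtp=\gtp_i$.

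(iv) Take $U:=\Omega\cap M$. By (A) we have $S_i\subset X_i\subset A_i$. Hence $X_i\cap S=S_i$ and the family $\{X_i\}_{i\in I}$ is locally finite in $U$. It is irredundant by Step 4. Its union is $C$-analytic in $U$, so it is the Zariski closure of $S$ in $U$. Finally, suppose $X_i=\{f=0\}\cup\{g=0\}$ with $f,g\in\an(U)$. One of $f,g$ vanishes on the irreducible set $S_i$, hence on $X_i$. So $X_i$ is not the union of two smaller $C$-analytic sets.
\end{proof}

\subsection{Complements}
Proposition \ref{largest} also gives the irreducibility criterion \cite[Thm.~1.2]{fe}. Let $S\neq\varnothing$ be amenable and let $X$ be its Zariski closure in $M$. After shrinking $\Mc$, let $\Xc\subset\Mc$ be a complexification of $X$, that is, an invariant complex analytic set whose germ along $M$ is the smallest one containing $X$.

\begin{cor}
Let $\nu:Y\to\Xc$ be the normalization. Then $S$ is irreducible if and only if some connected component of $\nu^{-1}(S)$ maps onto $S$.
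\end{cor}
\begin{proof}
Shrinking $\Mc$ does not change $\nu^{-1}(S)$, so we may use the functions $F_a$ of Step 1. Let $B$ be the union of $\Sing(\Xc)$ and all the sets $K\cap\{F_a=0\}$, where $K$ is an irreducible component of $\Xc$ on which $F_a$ is not identically zero. The set $B$ is analytic and nowhere dense in $\Xc$, so it does not contain $X$. By (A), it does not contain $S$.

Pick $x\in S\setminus B$, say $x\in\{f_a=0\}\cap V_a$. Then $x\in\Reg(\Xc)$ and $F_a$ vanishes on $\Xc$ near $x$, so $x$ is an $\Xc$-interior point of $S$. Exactly one component of $\nu^{-1}(S)$ has $x$ in its image. By Proposition \ref{largest}, that image equals $S$ if and only if $S$ is irreducible.
\end{proof}

\begin{remarks}\label{final}
(i) An ideal $\gta$ of $\an(S)$ is \emph{saturated} if it contains every function whose germ at each point of $S$ belongs to the ideal generated there by $\gta$. Evaluating at the points of $S_i$ shows that $\gtp_i$ is saturated. An ideal without zeros generates the unit ideal at every point, so a saturated prime has a zero. Thus the $\gtp_i$ are exactly the saturated minimal primes.

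This qualification appears in \cite[Thm.~5.2]{fe} and must also be understood in \cite[Thm.~1.4]{fe}. For $S=\Z\subset\R$ there are countably many components, but every ultrafilter on $\Z$ gives a different minimal prime of $\an(S)=\R^{\Z}$.

(ii) Proposition \ref{image} does not extend to images of arbitrary amenable sets. Consider the finite map $\pi:\C^2\to\C^2,\ (x,y)\mapsto(x^2,y)$ and the amenable set
$$
R:=\Big\{\sin\Big(\frac{y}{1+x^2}\Big)=0,\ y>0\Big\}=\bigcup_{c>0,\ \sin c=0}\{y=c(1+x^2)\}\subset\R^2.
$$
Its image is the union of the half-lines $\{y=c(1+u),\ u\geq0\}$. The lines that contain them all pass through $(-1,0)$, so no non-zero function of $\an(\R^2)$ vanishes on $\pi(R)$. As $\pi(R)$ has empty interior, it cannot have the form \eqref{pres}.

Since $R$ is locally described by polynomials, this shows that part (i) of \cite[Thm.~1.1]{fe}, as stated in the version we cite, needs a further hypothesis. The proof of \cite[Thm.~5.9]{fe} uses only part (ii) of that theorem.
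\end{remarks}

\begin{thebibliography}{ABF2}

\bibitem[ABF1]{abf1} F. Acquistapace, F. Broglia, J.F. Fernando: On globally defined semianalytic sets. \emph{Math. Ann.} {\bf366} (2016), 613--654. arXiv:1503.00987.

\bibitem[ABF2]{abf2} F. Acquistapace, F. Broglia, J.F. Fernando: \emph{Topics in global real analytic geometry}. Springer, 2022. arXiv:2104.12595.

\bibitem[BM]{bm} E. Bierstone, P.D. Milman: Semianalytic and subanalytic sets. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf67} (1988), 5--42.

\bibitem[C]{c} H. Cartan: Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes. \emph{Bull. Soc. Math. France} {\bf85} (1957), 77--99.

\bibitem[Fe]{fe} J.F. Fernando: On the irreducible components of globally defined semianalytic sets. \emph{Math. Z.} {\bf283} (2016), 1071--1109. Numbering follows arXiv:1503.00990, version dated 21 April 2015.

\bibitem[FG]{fg} J.F. Fernando, J.M. Gamboa: On the irreducible components of a semialgebraic set. \emph{Internat. J. Math.} {\bf23} (2012), 1250031.

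\bibitem[G]{g} H. Grauert: On Levi's problem and the imbedding of real-analytic manifolds. \emph{Ann. of Math.} (2) {\bf68} (1958), 460--472.

\bibitem[GR]{gr} H. Grauert, R. Remmert: \emph{Coherent analytic sheaves}. Grundlehren Math. Wiss. {\bf265}, Springer, 1984.

\bibitem[R]{rz} J.M. Ruiz: On the connected components of a global semianalytic set. \emph{J. Reine Angew. Math.} {\bf392} (1988), 137--144.

\bibitem[WB]{wb} H. Whitney, F. Bruhat: Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels. \emph{Comment. Math. Helv.} {\bf33} (1959), 132--160.

\end{thebibliography}
\end{document}
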